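\documentclass[a4paper, 11pt, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zmax}{\Z_\mathrm{max}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lanran}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Finite Generation and Presentability]{Finite Generation and Finite Presentability of Tropical Matrix Monoids: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

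\begin{document}

\begin{abstract}
We give a short, self-contained proof of Aird's theorem that the monoid $M_n(\Zmax)$ of $n \times n$ tropical integer matrices is finitely generated exactly when $n \leq 2$ and finitely presented exactly when $n = 1$, while its upper triangular submonoid is finitely presented in every dimension. The proof uses no Green's relations and no external results on matrices over semirings. It also recovers the explicit generating sets in dimensions two and three and the explicit presentations in the triangular case.
\end{abstract}

\maketitle

\section{Introduction}

Generating sets for monoids of matrices over semirings have been studied since Devadze's work on boolean matrices, for which see \cite{HMSW,Konieczny}. A central part is played by matrices with only trivial factorisations, which were investigated in the non-negative case by Richman and Schneider \cite{RS} and in the boolean case by de Caen and Gregory \cite{CG}.

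In the tropical setting, Niv \cite{Niv} studied which $2 \times 2$ and $3 \times 3$ matrices are products of elementary ones. East, Jonu\v{s}as and Mitchell \cite{EJM} gave generators for $2 \times 2$ matrices over the tropical natural numbers, and Hivert, Mitchell, Smith and Wilson \cite{HMSW} proved them minimal. For the tropical integers, Aird \cite[Corollaries 4.7 and 5.8, Theorem 5.3]{Aird} obtained the following classification.

\begin{theorem} \label{main}
Let $n \in \N$.
\begin{enumerate}[\rm (i)]
\item $M_n(\Zmax)$ is finitely generated if and only if $n \leq 2$.
\item $M_n(\Zmax)$ is finitely presented if and only if $n = 1$.
\item $UT_n(\Zmax)$ is finitely presented.
\end{enumerate}
\end{theorem}

The proof in \cite{Aird} relies on a theorem about prime boolean matrices, on results about invertible matrices over semirings, on the description of the $\cJ$-classes in dimension two due to Johnson and Kambites \cite{JK}, and on the invariance of finite presentability under a change of generators. Some of its calculations are deferred to a thesis. In this paper, we prove Theorem~\ref{main} directly from the definitions. The remaining topics of \cite{Aird}, namely growth and minimal generating sets for triangular monoids, are not treated here.

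Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:gen}, we prove (i), working over the same classes of semirings as \cite{Aird}. A single reduction step gives generators in dimensions two and three, replacing two separate case analyses. For $n \geq 3$, we use the same family of matrices as \cite{Aird}, but a count of rectangles and a ratio of two permutation weights replace the study of its $\cJ$-classes.

In Section~\ref{sec:pres}, we prove (iii) and then (ii). For (iii), we start from an infinite presentation valid over every semiring and make it finite by diagonal conjugation. For (ii), we keep the idea from \cite{Aird} that finitely many relations cannot reach a matrix whose two permutation weights are far apart. The new ingredient is an invariant of words over an arbitrary generating set: the order in which the two rows lose their $-\infty$ entries as the word is read.

\section{Preliminaries} \label{sec:prelim}

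Semirings have a zero $0_S$ and an identity $1_S \neq 0_S$, and $S^* = S \setminus \{0_S\}$. A semiring $S$ is \emph{anti-negative} if $x + y = 0_S$ forces $x = y = 0_S$, and a \emph{semifield} if $S^*$ is an abelian group under multiplication. Write $x \leq y$ when $x + t = y$ for some $t \in S$, and call $S$ \emph{linearly ordered} if any two elements are comparable. The \emph{tropical integers} $\Zmax = \Z \cup \{-\infty\}$, with $\max$ as addition and $+$ as multiplication, have all three properties. Their zero is $-\infty$ and their identity is $0$.

We write $M_n(S)$ and $UT_n(S)$ for the multiplicative monoids of all, and of upper triangular, $n \times n$ matrices. The matrices $A_i(x)$ and $E_{ij}(x)$, for $i \neq j$, are obtained from the identity matrix $I_n$ by putting $x$ in position $(i,i)$ and $(i,j)$ respectively. The permutation matrix of $\sigma$ is $P_\sigma$.

The \emph{support} of a matrix, row or column is the set of positions of its non-zero entries. A row or column is \emph{empty} if its support is empty. A matrix is \emph{monomial} if it has exactly one non-zero entry in each row and column. If $S$ is anti-negative and has no zero divisors, then
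\begin{equation} \label{rect}
\supp(XY) = \bigcup_{k=1}^n C_k \times R_k,
\end{equation}
where $C_k$ is the support of column $k$ of $X$ and $R_k$ is the support of row $k$ of $Y$. In particular, multiplying by a monomial matrix only permutes the rows or columns of the support.

A monoid $\cM$ is \emph{presented} by $\lanran{\Sigma \mid R}$ if there is a surjective morphism $w \mapsto \overline{w}$ from the free monoid $\Sigma^*$ to $\cM$ under which two words have the same image exactly when they are joined by finitely many moves $xuy \leftrightarrow xvy$ with $(u,v) \in R$. It is \emph{finitely presented} if $\Sigma$ and $R$ can be chosen finite. The empty word is $\varepsilon$.

\section{Generating sets for full matrix monoids} \label{sec:gen}

\subsection{Dimensions two and three}

We first show that a containment between the supports of two rows lets us remove an entry. This is a weighted version of the reduction to \emph{trim} matrices used in the boolean case \cite[Section 3]{HMSW}. In dimension two, it amounts to the triangular factorisation found in \cite{Niv}.

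\begin{lemma} \label{peel}
Let $S$ be a linearly ordered anti-negative semifield and $X \in M_n(S)$. Suppose that, for some $i \neq j$, the support $K$ of row $j$ is non-empty and contained in the support of row $i$. Then $X = E_{ij}(\lambda)Y$, where $\lambda \in S$ and $Y$ has fewer non-zero entries than $X$.
\end{lemma}
\begin{proof}
Let $\lambda$ be least among the ratios $X_{ik}X_{jk}^{-1}$ with $k \in K$. For $k \in K$, write $X_{ik} = \lambda X_{jk} + t_k$, taking $t_k = 0_S$ when the ratio equals $\lambda$. Obtain $Y$ from $X$ by replacing $X_{ik}$ with $t_k$ for each $k \in K$.
\end{proof}

\begin{theorem} \label{small}
Let $S$ be a linearly ordered anti-negative semifield and $n \in \{2,3\}$. Then $M_n(S)$ is generated by the monomial matrices, $A_1(0_S)$, $E_{12}(1_S)$ and, when $n = 3$, the matrices with exactly one zero in each row and column.
\end{theorem}
\begin{proof}
Conjugating by monomial matrices, we obtain every $A_i(0_S)$ and $E_{ij}(\lambda)$, and hence also every matrix with at most one non-zero entry in each row and column. By Lemma~\ref{peel}, its transpose and induction, we need only consider matrices $X$ in which no non-empty row has its support contained in that of another row, and likewise for columns.

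Up to transposition, we may assume that some row $i$ of $X$ has non-zero entries in two columns $k$ and $l$. The supports of these columns are incomparable, so there is a row $p$ whose support contains $k$ but not $l$, and a row $q$ whose support contains $l$ but not $k$. The rows $i,p,q$ are distinct, so $n = 3$. Let $m$ be the third column. The supports of rows $p$ and $q$ are not contained in that of row $i$, so both contain $m$ and that of row $i$ does not. Thus, the three row supports are $\{k,l\}$, $\{k,m\}$ and $\{l,m\}$, and $X$ is one of the generators.
\end{proof}

\subsection{Higher dimensions}

For $n \geq 3$ and $s \in S^*$, let $Z_n(s)$ be the matrix whose support consists of the $2n$ positions
\begin{equation} \label{cycle}
(1,1),\ (1,2),\ (2,2),\ (2,3),\ \dots,\ (n,n),\ (n,1),
\end{equation}
with $s$ in the last of these and $1_S$ in the others. The next lemma is a known fact about boolean matrices, quoted in \cite[Lemma 4.5]{Aird}; see also \cite{CG,RS} and \cite[Proposition 3.2]{Niv}. We prove it by counting.

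\begin{lemma} \label{domino}
Let $n \geq 3$ and let $S$ be an anti-negative semiring without zero divisors. If $Z_n(s) = XY$, then $X$ or $Y$ is monomial.
\end{lemma}
\begin{proof}
Each row and column of $Z_n(s)$ has two non-zero entries and, as $n \geq 3$, no two rows have the same support. So each of the $n$ rectangles in \eqref{rect} contains at most two positions. They cover $2n$ positions, so they partition \eqref{cycle} into pairs, each lying in a row or a column, that is, into cyclically consecutive pairs. A cycle of even length has just two such partitions: here, the one into rows and the one into columns. In the first case the $C_k$ are distinct singletons and $X$ is monomial. In the second the $R_k$ are distinct singletons and $Y$ is monomial.
\end{proof}

\begin{theorem} \label{large}
Let $n \geq 3$ and let $S$ be an infinite commutative anti-negative semiring without zero divisors. Then $M_n(S)$ is not finitely generated.
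\end{theorem}
\begin{proof}
Let $\Gamma$ be a generating set and $s \in S^*$. Write $Z_n(s)$ as a product of elements of $\Gamma$ and let $X$ be the first factor which is not monomial. Then $Z_n(s) = UXV$, where $U$ is monomial and $UX$ is not. By Lemma~\ref{domino}, $V$ is monomial.

The \emph{weights} of $X$ are the $n!$ products $w_\sigma(X) = \prod_i X_{i\sigma(i)}$, where $\sigma$ is a permutation. Multiplying by a monomial matrix permutes the weights and scales them by a common factor. As $1_S$ and $s$ are weights of $Z_n(s)$, we have $1_S = cw_\alpha(X)$ and $s = cw_\beta(X)$ for some $c \in S$ and permutations $\alpha, \beta$. Hence, $s = w_\alpha(X)^{-1}w_\beta(X)$ is determined by $(X,\alpha,\beta)$, and so $|S^*| \leq (n!)^2|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (i)}]
The monoid $M_1(\Zmax)$ is generated by $1$, $-1$ and $-\infty$. The monomial matrices in $M_2(\Zmax)$ are generated by $A_1(1)$, $A_1(-1)$ and $P_{(1,2)}$, so $M_2(\Zmax)$ is finitely generated by Theorem~\ref{small}. For $n \geq 3$, apply Theorem~\ref{large}.
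\end{proof}

The same tools recover \cite[Corollaries 4.4 and 4.13]{Aird}, which are not needed for Theorem~\ref{main}. A generating set is \emph{minimal} if it has least cardinality, and \emph{irredundant} if no proper subset generates.

\begin{corollary}
For $n \in \{2,3\}$, a minimal and irredundant generating set for $M_n(\Zmax)$ consists of
\[ A = A_1(1)P_{(1,\dots,n-1)}, \quad B = A_1(-1)P_{(1,\dots,n)}, \quad A_1(-\infty), \quad E_{12}(0) \]
and, when $n = 3$, the matrices $Z_3(s)$ for integers $s \geq 0$.
\end{corollary}
\begin{proof}
We have $A^{n-1} = \diag(1,\dots,1,0)$ and $B^n = \diag(-1,\dots,-1)$, so the products $B^kA^{n-1}B^{n-k}$ with $0 \leq k < n$ are the matrices $A_i(-1)$. These and $A^{n-1}$ give $A_1(1)$, then $P_{(1,\dots,n-1)}$ and $P_{(1,\dots,n)}$, and so all monomial matrices. A $3 \times 3$ matrix with exactly one $-\infty$ in each row and column can be permuted to have support \eqref{cycle}, with its smaller finite weight on the diagonal. Scaling rows and columns then turns it into some $Z_3(s)$ with $s \geq 0$. So the given set generates, by Theorem~\ref{small}.

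Now let $\Gamma$ be any generating set. If $XY = W$, where $W$ is $I_n$ or $E_{12}(0)$, then the diagonal positions lie in $n$ different rectangles of \eqref{rect}. So, after permuting the columns of $X$, we have $\supp I_n \subseteq \supp X \subseteq \supp W$. Taking $W = I_n$ shows that all factors of a monomial matrix are monomial. As the monomial group is non-abelian, $\Gamma$ contains two monomial matrices. Taking $W = E_{12}(0)$ and the first non-monomial factor shows that $\Gamma$ contains a matrix with $n+1$ finite entries and no empty row. Matrices with no empty row are closed under products, so $\Gamma$ also contains one with an empty row. Finally, if $n = 3$, the proof of Theorem~\ref{large} shows that, for each $s \geq 0$, some element of $\Gamma$ has six finite entries and exactly two finite weights, which differ by $s$. These kinds of matrix are disjoint, and the given set has exactly the required number of each.
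\end{proof}

\section{Presentations of tropical matrix monoids} \label{sec:pres}

\subsection{Upper triangular matrices}

We begin with an infinite presentation, a semiring analogue of the classical Steinberg relations. Its proof splits off the last column, as in \cite{KS} and \cite[Theorem 3.2]{Aird}.

\begin{proposition} \label{steinberg}
For any semiring $S$, the monoid $UT_n(S)$ is presented by letters $a_i(x)$ for $1 \leq i \leq n$ and $e_{ij}(x)$ for $1 \leq i < j \leq n$, where $x \in S$, representing $A_i(x)$ and $E_{ij}(x)$, subject to the following relations.
\begin{enumerate}[\rm (U1)]
\item $a_i(1_S) = \varepsilon$, $\ a_i(x)a_i(y) = a_i(xy)$, and $a_i(x)$ commutes with $a_j(y)$ if $i \neq j$.
\item $e_{ij}(0_S) = \varepsilon$ and $e_{ij}(x)e_{ij}(y) = e_{ij}(x+y)$.
\item $a_i(x)e_{ij}(y) = e_{ij}(xy)a_i(x)$, $\ e_{ij}(y)a_j(x) = a_j(x)e_{ij}(yx)$, and $a_k(x)$ commutes with $e_{ij}(y)$ if $k \neq i,j$.
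\item $e_{ij}(x)e_{jk}(y) = e_{jk}(y)e_{ij}(x)e_{ik}(xy)$, and $e_{ij}(x)$ commutes with $e_{kl}(y)$ if $j \neq k$, $l \neq i$ and $(i,j) \neq (k,l)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The matrices satisfy these relations, since $A_i(x)$ scales a row or a column and $E_{ij}(x) = I_n + xu_{ij}$, where the $u_{ij}$ are the matrix units.

Call the letters $a_n(x)$ and $e_{in}(x)$ \emph{last}. If $h$ is last and $g$ is not, then $gh = h'g$ for a word $h'$ in last letters. Indeed, $g$ and $h$ commute except in the cases
\[ a_i(x)e_{in}(y) = e_{in}(xy)a_i(x), \qquad e_{ij}(x)e_{jn}(y) = e_{jn}(y)e_{in}(xy)e_{ij}(x). \]
So every word equals a word in last letters followed by a word in the other letters. In the former, (U3) moves each $a_n(x)$ to the front, and (U1), (U2) and (U4) then sort and merge the letters. By induction on $n$, every word therefore equals $w_nw_{n-1}\cdots w_1$, where
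\[ w_j = a_j(X_{jj})\,e_{1j}(X_{1j})\cdots e_{j-1,j}(X_{j-1,j}) \]
for some $X \in UT_n(S)$. This word represents $X$, by the block identity
\[ \begin{pmatrix} I_{n-1} & v \\ 0_S & z \end{pmatrix} \begin{pmatrix} Y & 0_S \\ 0_S & 1_S \end{pmatrix} = \begin{pmatrix} Y & v \\ 0_S & z \end{pmatrix}. \]
Thus, every matrix is represented, and by exactly one word of this form.
\end{proof}

Over $\Zmax$, almost all of these relations are diagonal conjugates of finitely many. This gives Theorem~\ref{main}(iii), with the presentation of \cite[Theorem 5.3]{Aird}.

\begin{theorem} \label{UT}
The monoid $UT_n(\Zmax)$ is presented by letters $a_k, a_k^{-1}, c_k$ for $1 \leq k \leq n$ and $d_{ij}$ for $1 \leq i < j \leq n$, subject to the following relations.
\begin{enumerate}[\rm (F1)]
\item $a_ka_k^{-1} = a_k^{-1}a_k = \varepsilon$, $\ a_kc_k = c_k^2 = c_k$, and $a_1,\dots,a_n,c_1,\dots,c_n$ commute with one another.
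\item $c_id_{ij} = c_i$, $\ d_{ij}c_j = c_j$, and $d_{ij}$ commutes with $a_ia_j$ and with $a_k$ and $c_k$ for $k \neq i,j$.
\item $d_{ij}d_{jk} = d_{jk}d_{ij}d_{ik}$, and $d_{ij}$ commutes with $d_{kl}$ if $j \neq k$ and $l \neq i$.
\item $d_{ij}^2 = d_{ij}$, $\ d_{ij}a_id_{ij} = a_id_{ij}$ and $d_{ij}a_jd_{ij} = d_{ij}a_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cM$ be the monoid so presented. By (U1)--(U4), the matrices $A_k(\pm 1)$, $A_k(-\infty)$ and $E_{ij}(0)$ satisfy (F1)--(F4) in place of $a_k^{\pm 1}$, $c_k$ and $d_{ij}$, giving a morphism $\phi \colon \cM \to UT_n(\Zmax)$. For $x \in \Z$, define in $\cM$
\[ a_k(x) = a_k^x, \quad a_k(-\infty) = c_k, \quad e_{ij}(x) = a_i^xd_{ij}a_i^{-x}, \quad e_{ij}(-\infty) = \varepsilon. \]
These elements generate $\cM$, and $\phi$ sends them to the corresponding matrices. It suffices to show that they satisfy (U1)--(U4), read tropically, for then Proposition~\ref{steinberg} gives an inverse to $\phi$. Now, (U1) follows from (F1), and the other relations are trivial if some $e_{ij}(-\infty)$ occurs on the left-hand side. So assume that none does.

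For $t \in \Z^n$, put $a^t = a_1^{t_1}\cdots a_n^{t_n}$. Conjugation by $a^t$ fixes every $a_k(x)$. By (F2), $a^t$ is $a_i^{t_i - t_j}$ times an element commuting with $d_{ij}$, so
\begin{equation} \label{conj}
a^te_{ij}(x)a^{-t} = e_{ij}(x + t_i - t_j).
\end{equation}
This gives (U3) for $x \in \Z$. Conjugating the relations for $c_k$ in (F2) by $a_i^y$ gives (U3) for $x = -\infty$. Whenever $\{i,j\} \neq \{k,l\}$, the differences $t_i - t_j$ and $t_k - t_l$ can be prescribed independently, so every relation in (U4) is a conjugate of one in (F3).

For (U2), write $e = e_{ij}$. By \eqref{conj}, the relations (F4) say that $e(0)$ is idempotent and that $e(0)e(1) = e(1) = e(1)e(0)$. Conjugating, each $e(x)$ is idempotent and $e(x+1) \preceq e(x)$, where $f \preceq g$ means $fg = gf = f$. Since $\preceq$ is transitive, $e(x)e(y) = e(\max(x,y))$ for all $x,y \in \Z$.
\end{proof}

\begin{remark}
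One may replace the letters $a_k^{-1}$ by a single letter $b$ which commutes with every $a_k$ and satisfies $a_1 \cdots a_nb = \varepsilon$, since this says exactly that the $a_k$ are invertible and $b = (a_1\cdots a_n)^{-1}$. Given that $d_{ij}$ commutes with $a_k$ for $k \neq i,j$, it commutes with $a_ia_j$ if and only if it commutes with $b$. This yields the second presentation in \cite[Theorem 5.4]{Aird}.
\end{remark}

\subsection{Full matrices}

The conjugation argument breaks down for the pair $E_{12}(x), E_{21}(y)$, because diagonal conjugation preserves $x + y$. These two matrices commute whenever $x + y \leq 0$, and we show that no finite set of relations accounts for this.

For an integer $m \geq 0$, let $\cI_m$ be the set of all $X \in M_2(\Zmax)$ satisfying
\[ X_{11} + X_{22} \leq m + X_{12} + X_{21} \quad \text{and} \quad X_{12} + X_{21} \leq m + X_{11} + X_{22}. \]
These sets increase with $m$, and each contains every matrix with an empty row or column. The next lemma is implicit in \cite{JK}.

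\begin{lemma} \label{ideal}
Each $\cI_m$ is an ideal of $M_2(\Zmax)$.
\end{lemma}
\begin{proof}
Membership of $\cI_m$ means that $X_{i1} + X_{j2} \leq m + X_{i2} + X_{j1}$ for all $i,j \in \{1,2\}$. Adding $Y_{pi} + Y_{qj}$ to both sides and maximising over $i$ and $j$ gives the same inequality for $YX$ and the indices $p,q$. So $\cI_m$ is a left ideal, and it is closed under transposition.
\end{proof}

\begin{theorem} \label{notfp}
The monoid $M_2(\Zmax)$ is not finitely presented.
\end{theorem}
\begin{proof}
Suppose that it is presented by $\lanran{\Sigma \mid R}$ with $R$ finite. Call a row \emph{full} if both its entries are finite. Choose $m$ so large that $\overline{u} \in \cI_m$ whenever $(u,v) \in R$ and both rows of $\overline{u}$ are full, and consider
\begin{equation} \label{two}
Z = \begin{pmatrix} 0 & 0 \\ -m-1 & 0 \end{pmatrix} = E_{12}(0)E_{21}(-m-1) = E_{21}(-m-1)E_{12}(0).
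\end{equation}
Let $w$ be a word representing $Z$. As $Z \notin \cI_m$, Lemma~\ref{ideal} shows that no factor of $w$ represents a matrix in $\cI_m$. In particular, none represents a matrix with an empty row or column.

For a word $p$, let $F(p) \subseteq \{1,2\}$ be the set of full rows of $\overline{p}$. Right multiplication by a matrix with no empty column keeps full rows full. Hence, $F(p)$ increases as $p$ runs through the prefixes of $w$, and
\[ \cC(w) = \{F(p) \colon p \text{ is a prefix of } w\} \]
is a chain of sets.

Suppose that $w = xuy$, where $u$ is one side of a relation in $R$. We cannot have both $F(x) = \emptyset$ and $F(xu) = \{1,2\}$, for then $\overline{x}$ would be monomial, so $\overline{u}$ would have two full rows and lie in $\cI_m$. Thus, no set lies strictly between $F(x)$ and $F(xu)$, and the prefixes ending inside $u$ add nothing to $\cC(w)$. The matrices represented by the other prefixes do not change when $u$ is replaced by the other side of the relation. So applying a relation does not change $\cC(w)$, and all words representing $Z$ have the same chain.

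However, by \eqref{two}, this chain contains both $\{1\}$ and $\{2\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (ii)}]
The monoid $M_1(\Zmax) = UT_1(\Zmax)$ is finitely presented by Theorem~\ref{UT}, and $M_2(\Zmax)$ is not by Theorem~\ref{notfp}. For $n \geq 3$, the monoid $M_n(\Zmax)$ is not even finitely generated, by Theorem~\ref{large}.
\end{proof}

\end{document}
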